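# A short proof of the universal lower bound for polynomial growth of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Mann, Tessera and Tointon proved that balls in a virtually nilpotent group of growth degree $d$ have at least $c_dn^d$ elements, with $c_d$ explicit and independent of the group and its generators. They deduced an effective finitary Gromov theorem with the optimal degree. We prove both results, with better constants, from two short lemmas. The first writes down $L^d$ distinct short words, indexed by $d$ digits in base $L$. The second is a transfer computation. Neither lemma assumes nilpotence. We need no structure theorem for virtually nilpotent groups and no induction on the degree.

## 1. Introduction

For a group $G$ with finite generating set $X$, let $s_n(G,X)$ be the number of elements of length at most $n$ in $X\cup X^{-1}$. Put $\deg G=\limsup_n \log s_n(G,X)/\log n$. Let $g(h)$ be the largest order of a finite subgroup of $\mathrm{GL}_{\lfloor h\rfloor}(\mathbb Z)$. This function is nondecreasing, and it is finite by Minkowski [Mi]. Throughout, $d$ is a positive integer.

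### Known results

The starting point is the following finitary form of Gromov's theorem.

**Shalom–Tao theorem** ([ST, Theorem 1.8] and the discussion following it). *There is an absolute constant $C\ge2$ with the following property. If $s_n(G,X)\le n^d$ for some integer*
$$n\ge n_d:=\exp(\exp(Cd^C)),$$
*then $G$ has a nilpotent subgroup of index $O_{n,d}(1)$ whose class and Hirsch length are at most $C^d$.*

This gives only $\deg G\le C^{2d}$. Tessera and Tointon [TT1] obtained the optimal degree, with ineffective constants. Lyons, Mann, Tessera and Tointon made the constants explicit by proving two statements.

**(A)** [LMTT, Theorem 1.5] If $G$ is virtually nilpotent of growth degree $d$ and Hirsch length $h$, then for all $n\ge1$,
$$s_n(G,X)\ge \frac{n^d}{2^{d(d+2)}g(h)^d}.$$

**(B)** [LMTT, Theorems 4.1 and 1.6] Put $\eta_d=2^{-3C^{4d}}g(C^d)^{-C^{2d}}$. If $s_n(G,X)<\eta_dn^d$ for some $n\ge n_d$, then $G$ has a nilpotent subgroup satisfying the Shalom–Tao index bound, and $\deg G\le d-1$. The same holds if $s_n(G,X)<\min\{\eta_d,n_d^{-d}\}\,n^d$ for some $n\ge1$.

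Statement (B) is their main theorem. It follows quickly from (A) and the Shalom–Tao theorem, so the work lies in (A). Their proof is the simplest earlier one that I know. The later paper [TT3] gives much finer structural information, using approximate groups, above an ineffective scale.

### What is new

The contribution of this note is a simpler proof of (A) and (B). It gives the following stronger statements.

**Theorem 1.** *Let $G$ be virtually nilpotent, with finite generating set $X$, Hirsch length $h$, and growth degree at least $d$. Then for all $n\ge1$,*
$$s_n(G,X)>\frac{n^d}{2^{d(d+1)}g(h)^d}.$$

**Theorem 2.** *Statement (B) holds with $\eta_d$ replaced by the larger constant*
$$\delta_d=2^{-d(d+1)}g(C^d)^{-d}.$$

The proof in [LMTT] first treats nilpotent groups, by induction on the degree through central quotients. It then reaches the general case through Mann's structure theorem [Ma, Theorem 9.8], which supplies a finite-by-nilpotent subgroup of bounded index.

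We replace the induction by one explicit product of commutators. Distinctness of these products uses only the ranks of the lower central factors, so the count works in *every* finitely generated group. It is therefore enough to find a subgroup of bounded index for which these ranks are large. That rank inequality has a short direct proof.

Theorem 1 uses only the Bass–Guivarc'h formula for the value of the degree and the finiteness of $g$. Theorem 2 also uses the Shalom–Tao theorem, to which its statement refers. No result of [LMTT] or [Ma] is used.

## 2. Notation and textbook facts

Write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Commutators of *weight* $i$ are defined by $[x_1]=x_1$ and $[x_1,\dots,x_i]=[[x_1,\dots,x_{i-1}],x_i]$. For a finitely generated group $H$, put
$$H_1=H,\qquad H_{i+1}=[H_i,H],\qquad V_i(H)=(H_i/H_{i+1})\otimes\mathbb Q,\qquad r_i(H)=\dim V_i(H).$$

We use three standard facts. For completeness we recall the proofs of the first two; see also [Ro].

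**(F1)** *Commutation induces a bilinear map $H_i/H_{i+1}\times H/H_2\to H_{i+1}/H_{i+2}$ whose values generate the target. Hence $[x_1,\dots,x_i]H_{i+1}$ is a homomorphism in each variable, and $H_i/H_{i+1}$ is generated by the commutators of weight $i$ in any generating set of $H$.*

Indeed, $[xy,z]=[x,z]^y[y,z]$ and $[x,yz]=[x,z][x,y]^z$, and conjugation is trivial on $H_{i+1}/H_{i+2}$. So commutation $H_i\times H\to H_{i+1}/H_{i+2}$ is a homomorphism in each variable. By definition its values generate the target, and it kills $H_{i+1}\times H$. It kills $H_i\times H_2$ because the target is abelian.

**(F2)** (Schreier) *A subgroup $K$ of index $j$ in $G$ is generated by its elements of length less than $2j$.*

Indeed, the coset graph is connected and has $j$ vertices. So the right cosets have representatives of length less than $j$, with $1$ representing $K$. Suppose a word $x_1\cdots x_\ell$ lies in $K$, and let $t_k$ represent $Kx_1\cdots x_k$. Then the word is the product of the elements $t_{k-1}x_kt_k^{-1}\in K$.

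**(F3)** (Bass [Ba], Guivarc'h [Gu]) *If $N$ is a nilpotent subgroup of finite index in a finitely generated group $G$, then $\deg G=\sum_i i\,r_i(N)$.* The Hirsch length of $G$ is $\sum_i r_i(N)$.

## 3. The proof

The model is the Heisenberg group $\langle x,y\rangle$, which has degree $4$. For digits $0\le a_p<L$, the words
$$x^{a_1}\,y^{a_2}\,[x^{a_3},y]\,[x^L,y^{a_4}]=x^{a_1}y^{a_2}[x,y]^{a_3+La_4}$$
give $L^4$ distinct elements of length $O(L)$. In general, a commutator of weight $i$ stores $i$ digits.

**Lemma 3 (digits).** *Let $K$ be any group with finite generating set $Y$, and suppose $\sum_i i\,r_i(K)\ge d$. Then for every integer $m\ge0$,*
$$s_{2^dm}(K,Y)\ge(m+1)^d.$$

*Proof.* We may assume $m\ge1$. Put $L=m+1\le2m$. By (F1), for each $i$ we can choose commutators $u=[y_1,\dots,y_i]$, with entries in $Y$, whose images $\bar u$ form a basis of $V_i(K)$. To each such $u$ attach the $i$ words
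$$w_{u,k}(a)=[\,y_1^L,\dots,y_k^L,\;y_{k+1}^{\,a},\;y_{k+2},\dots,y_i\,],\qquad 0\le k<i.$$
By (F1), the image of $w_{u,k}(a)$ in $V_i(K)$ is $aL^k\bar u$.

List all these words by increasing weight and, for each $u$, by increasing $k$. Call the first $d$ of them $w_1,\dots,w_d$, and consider the $L^d$ products
$$w_1(a_1)\,w_2(a_2)\cdots w_d(a_d),\qquad a_p\in\{0,\dots,m\}.\tag{1}$$

*They are distinct.* Let $v,v'$ come from different digit strings $a,a'$, and let $i$ be the least weight at which the strings differ. The factors of smaller weight cancel in $v^{-1}v'$. So $v^{-1}v'$ lies in $K_i$, and its image in $V_i(K)$ is
$$\sum_{u\text{ of weight }i}\Big(\sum_k (a'_{u,k}-a_{u,k})L^k\Big)\bar u,\tag{2}$$
where unused words are given the digit $0$. This is nonzero, because base-$L$ expansions are unique and the $\bar u$ are independent.

*They are short.* Let $w_p=w_{u,k}$ have weight $i$. Its entries have length at most $2^km$. Since $|[x,y]|\le4\max(|x|,|y|)$, its length is at most $2^{2(i-1)+k}m$.

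Each weight $t<i$ contributes $t\,r_t(K)\ge2$ earlier words. Indeed, by (F1), $V_i(K)\ne0$ forces $V_t(K)\ne0$, and $V_2(K)\neq0$ forces $r_1(K)\ge2$ because $[y,y]=1$. The commutator $u$ itself contributes $k$ earlier words. Hence $2(i-1)+k\le p-1$, and $w_p(a_p)$ has length at most $2^{p-1}m$. The product (1) therefore has length at most $(1+2+\dots+2^{d-1})m<2^dm$. ∎

**Lemma 4 (transfer).** *Let $N$ be a finitely generated normal subgroup of finite index in $K$. If conjugation by $K$ is trivial on every $V_i(N)$, then $r_i(K)\ge r_i(N)$ for every $i$.*

*Proof.* The index $[K_1:N_1]$ is finite. Assuming that $q=[K_i:N_i]$ is finite, we show that $r_i(K)\ge r_i(N)$ and that $[K_{i+1}:N_{i+1}]$ is finite.

Let $\pi\colon N_i\to V_i(N)$ be the natural map. By hypothesis it is invariant under conjugation by $K$. Choose a left transversal $T$ for $N_i$ in $K_i$. Define $f\colon K_i\to V_i(N)$ by $f(tz)=\pi(z)$ for $t\in T$ and $z\in N_i$, and put
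$$\tau(x)=\sum_{t\in T}\big(f(xt)-f(t)\big),\qquad x\in K_i.$$
Since $f(yz)=f(y)+\pi(z)$ for $y\in K_i$ and $z\in N_i$, summing over any other left transversal gives the same value. Summing over $yT$ gives $\tau(x)=\tau(xy)-\tau(y)$, so $\tau$ is a homomorphism.

For $z\in N_i$, each summand of $\tau(z)$ is $\pi(z^t)=\pi(z)$. Thus $\tau=q\pi$ on $N_i$, and
$$\tau(x)=\tfrac1q\,\tau(x^q)=\pi(x^q)\qquad\text{for all }x\in K_i.$$
This formula shows that $\tau$ is invariant under conjugation by $K$, so $\tau$ kills $K_{i+1}=[K_i,K]$. Its image spans $V_i(N)$, and hence $r_i(K)\ge r_i(N)$.

Finally, both steps of the chain $N_{i+1}\le\ker\pi\le\ker\tau$ have finite index. The first quotient is the torsion subgroup of the finitely generated abelian group $N_i/N_{i+1}$. The second index is at most $q$, because $\ker\pi=N_i\cap\ker\tau$. Since $N_{i+1}\le K_{i+1}\le\ker\tau$, the index $[K_{i+1}:N_{i+1}]$ is finite. ∎

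**Proof of Theorem 1.** Let $N$ be a normal nilpotent subgroup of finite index in $G$. It is finitely generated by (F2). The finite group $G/N$ acts by conjugation on
$$\bigoplus_i\,(N_i/N_{i+1})/\text{torsion}\;\cong\;\mathbb Z^h .$$
Let $K/N$ be the kernel of this action, so that $[G:K]\le g(h)$. By Lemma 4 and (F3),
$$\sum_i i\,r_i(K)\ge\sum_i i\,r_i(N)=\deg G\ge d.$$
By (F2), $K$ has a finite generating set $Y$ whose elements have $X$-length less than $2g(h)$. Lemma 3, with $m=\lfloor n/(2^{d+1}g(h))\rfloor$, gives
$$s_n(G,X)\ \ge\ s_{2^dm}(K,Y)\ \ge\ (m+1)^d\ >\ \Big(\frac n{2^{d+1}g(h)}\Big)^d.\qquad∎$$

**Proof of Theorem 2.** We have $\eta_d<\delta_d<1$, because $d\le C^d$.

Suppose $s_n(G,X)<\delta_dn^d$ with $n\ge n_d$. The Shalom–Tao theorem gives a nilpotent subgroup with the required index bound and Hirsch length at most $C^d$. If $\deg G\ge d$, then Theorem 1 gives $s_n(G,X)>\delta_dn^d$, a contradiction. The degree is an integer by (F3), so $\deg G\le d-1$.

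If instead $s_n(G,X)<\min\{\delta_d,n_d^{-d}\}\,n^d$ for some $n\ge1$, then $s_n(G,X)\ge1$ forces $n>n_d$. The previous case then applies. ∎

## 4. Two by-products

The same count improves two further results that have separate proofs in [LMTT].

**Corollary 5.** *If $G$ is nilpotent with finite generating set $X$ and $\deg G\ge d$, then $s_n(G,X)>2^{-d^2}n^d$ for all $n\ge1$.*

*Proof.* By (F3), Lemma 3 applies to $G$. Take $m=\lfloor n/2^d\rfloor$. ∎

In [LMTT], the constant $2^{-d^2}$ is obtained for degree exactly $d$ (Proposition 3.1). For degree at least $d$, the constant there is $2^{-\lfloor7d/4\rfloor^2}$, or $2^{-(1+o(1))d^2}$ as $d\to\infty$ (Propositions 5.1 and 5.2).

**Corollary 6.** *In a connected, locally finite, vertex-transitive graph $\Gamma$ of polynomial growth of degree $d$, every ball of radius $n\ge1$ has more than $2^{-d(d+1)}g(d)^{-d}n^d$ vertices.*

*Proof.* We use Trofimov's theorem [Tr] in the form [TT2, Theorem 2.1]. It gives a normal subgroup $H$ of $\operatorname{Aut}\Gamma$, with finite orbits, such that $G=\operatorname{Aut}(\Gamma)/H$ is virtually nilpotent and acts transitively on $\Gamma/H$ with finite stabilisers. Passing to $\Gamma/H$ preserves the growth degree and does not enlarge balls.

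Fix a vertex $o$ of $\Gamma/H$, and let $X$ be the finite set of elements of $G$ that move $o$ by at most $1$. By induction on $n$, the set $X^n$ consists of the elements that move $o$ by at most $n$. So $X$ generates $G$, we have $\deg G=d$, and $G$ has Hirsch length at most $d$.

For distinct products $v,v'$ counted in Theorem 1, the vector (2) is nonzero. Hence $v^{-1}v'$ has infinite order and cannot fix $o$. These products therefore send $o$ to distinct vertices of the ball of radius $n$. ∎

The constant in [LMTT, Corollary 1.8] is $2^{-d(d+2)}g(d)^{-d-1}$.

## 5. Comparison and credit

The table shows what becomes of each step in the earlier proof of (A).

| Step in [LMTT] | Here |
|---|---|
| Mann's structure theorem, quoted together with a refinement read from its proof | The rank inequality of Lemma 4, proved in full |
| Quotients by finite normal subgroups to reach a torsion-free nilpotent group | Not needed |
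| A separate abelian case, by a lattice-point and volume estimate | Not needed |
| Induction on the degree, comparing balls in the group, a central subgroup and the quotient | The product (1) |
| A bound on the class in terms of the degree, and logarithmic inequalities to close the induction | The observation $t\,r_t\ge2$ and a geometric series |

Both proofs use (F1)–(F3), and the short deduction of Theorem 2 from Theorem 1 follows [LMTT].

The tools are classical. Writing large powers of a commutator as short words underlies the lower bound of Bass and Guivarc'h, and [LMTT] uses base-$L$ expansion for one central commutator at each inductive step. The idea of bounding the index by the order of a finite subgroup of $\mathrm{GL}_h(\mathbb Z)$ is taken from Mann. The map $\tau$ is Schur's transfer, and $\tau(x)=\pi(x^q)$ is his computation of the transfer into a central subgroup (see [Ro, Chapter 10]). Lemma 4 can also be deduced from Stallings' rational theorem [St, Theorem 7.3], so I claim no novelty for its statement. The simplification comes from counting all $d$ digits at once in an arbitrary group, which makes that lemma sufficient.
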